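\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\XG}{X^{\hat G}_{\rhobar}}
\newcommand{\XM}{X^{\hat M}_{\rhobar}}
\newcommand{\SM}{S^{\hat M}_{\bar s}}

\title{Generic local deformation rings by averaging}
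\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shotton's theorem that, for $l \neq p$, the framed deformation space of a sufficiently generic
tame mod $l$ Galois representation of a $p$-adic field is formally smooth over the scheme of $q$-power-stable semisimple
classes in a Levi subgroup. One averaging formula splits every lift into blocks, and each block can then be written down
explicitly. The argument uses only linear algebra over finite local rings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $F$ be a $p$-adic field whose residue field has $q$ elements, and let $l \neq p$ be a prime. Over a finite
coefficient ring, a representation of the tame Weil group of $F$ is a pair of invertible matrices with
$\Phi\Sigma\Phi^{-1} = \Sigma^q$. In \cite[Theorem~2.16]{Sho22}, Shotton described the deformations of a sufficiently
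general such pair in characteristic $l$. This description is the geometric input to his local proof of the tame
$l \neq p$ Breuil--M\'ezard conjecture. We give an elementary proof of it; the precise statement is recalled as
Theorem~\ref{thm:main}.

Here is what we prove, in terms of matrices. Let $\hat M = GL_{n_1} \times \dots \times GL_{n_r}$ be a block diagonal
subgroup of $\hat G = GL_n$. Let $\rhobar$ be an $\hat M$-valued tame representation over a finite field $\FF$ of
characteristic $l$, with blocks $(\bar\Sigma_i, \bar\Phi_i)$. Write $\XG$ and $\XM$ for its spaces of lifts to $\hat G$
and $\hat M$. Taking the characteristic polynomial of each block of $\Sigma$ gives a morphism
\[\ch_I : \XM \to \SM,\]
whose target is a completion of the scheme of tuples of monic polynomials that are unchanged when their roots are raised
to the $q$th power (see Section~\ref{sec:semisimple}).

\begin{theoremA}
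Suppose that, for some integer $f \geq 1$:
\begin{enumerate}
\item[(a)] $q^f \equiv 1 \pmod l$;
\item[(b)] the characteristic polynomials of $\bar\Phi_1^f, \dots, \bar\Phi_r^f$ are pairwise coprime;
\item[(c)] each $\bar\Sigma_i$ has a cyclic vector.
\end{enumerate}
Then $\ch_I$ extends to a formally smooth morphism $\pi : \XG \to \SM$.
\end{theoremA}

Shotton's hypotheses imply (a)--(c), by Lemma~\ref{lem:hypotheses}. The case where $r = 1$ and $\bar\Sigma$ is regular
unipotent is the first theorem in the introduction of \cite{Sho22}.

The proof has two steps. First, every lift $(\Sigma,\Phi)$ of $\rhobar$ splits uniquely into blocks
(Lemma~\ref{lem:split}). The point is that each residual block projector lifts to a matrix $y$ commuting with $\Phi$ and
with $\Sigma^m$, for some $m$ prime to $l$. The average
\[\frac1m \sum_{k \in \ZZ/m\ZZ} \Sigma^k y \Sigma^{-k}\]
is then a lift commuting with both $\Phi$ and $\Sigma$. Second, each block is of the form $A[x]/(P)$, with $\Sigma$
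acting by $x$ and $\Phi$ by $h(x) \mapsto u(x)h(x^q)$ (Lemma~\ref{lem:cyclic}). No equation constrains $u$, so
$(\Sigma, \Phi)$ can be lifted as far as the polynomials $P$ can.

The proof in \cite[Sections~2.7--2.9]{Sho22} takes a longer route. It enlarges the coefficients and reduces to unipotent
inertia, by isolating one Frobenius orbit of eigenvalues of $\bar\Sigma$, restricting to an unramified extension of $F$,
and twisting. It passes from $\hat G$ to $\hat M$ by a formally smooth block diagonalization of $\Phi$, followed by a
calculation with the off-diagonal blocks of $\Sigma$. Finally it treats a single block after a finite flat base change,
and descends. Our argument needs no reduction to the unipotent case, no intermediate deformation spaces and no descent.
The congruence (a) also replaces the condition $v_l(q^f-1) > v_l(n!)$.

Shotton later found analogues of both steps for other reductive groups. In \cite[Section~3]{Sho24} he proves smoothness
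of the characteristic polynomial map on the locus where $\Sigma$ is regular. That proof uses the smoothness of the
Steinberg morphism at regular elements, flatness criteria, and Cotner's theorem on the smoothness of regular centralizers.
In \cite[Section~4]{Sho24} he compares parameters for $\hat M$ and $\hat G$ on a fibrewise dense open set. Cotner
\cite{Cot26} studies the regular locus for groups excluded by the hypotheses of \cite{Sho24}. We use none of these tools.
On the other hand, like \cite{Sho22}, we treat only products of general linear groups. We also do not revisit the
deduction of the Breuil--M\'ezard statement \cite[Theorem~4.2]{Sho22} from Theorem~\ref{thm:main}.

\subsection{Acknowledgments}
\label{sec:acknowledgments}

The idea of the second step, that $\Phi$ is freely determined by its value on a cyclic vector for $\Sigma$, is Shotton's
\cite[Proposition~7.10]{Sho18}. It also appears in \cite[Section~5]{Hel20} and \cite[Section~2.8]{Sho22}, and we have
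only repackaged it. Splitting a lift according to the residual eigenvalues of a power of Frobenius is the strategy of
\cite[Lemma~7.9]{Sho18} and \cite{Sho22}, and is a familiar device when that power is central (see, for example, the proof
of \cite[Lemma~2.23]{Hev26}). Averaging over the cosets of a subgroup of index prime to $l$ is the relative trace of
modular representation theory, and the lifting of idempotents is equally classical. Our contribution is to use these to
obtain the splitting directly, for arbitrary $\bar\Sigma$.

\subsection{Notation}
\label{sec:notation}

Let $\Oc$ be the ring of integers of any finite extension of $\QQ_l$, and let $\FF$ be its residue field; $l = 2$ is
allowed. We write $\Cc_\Oc$ for the category of artinian local $\Oc$-algebras $A$ with residue field $\FF$. These are
finite rings. A bar denotes reduction modulo the maximal ideal $\mf_A$, and $\ch(g) \in A[x]$ is the characteristic
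polynomial of an endomorphism $g$ of a finite free $A$-module.

Our formal schemes are formal spectra of complete noetherian local $\Oc$-algebras with residue field $\FF$, and we
identify them with their functors of points on $\Cc_\Oc$. A morphism $X \to S$ is \emph{formally smooth} if
\[X(A') \to X(A) \times_{S(A)} S(A')\]
is surjective for every surjection $A' \to A$ in $\Cc_\Oc$. Equivalently, the ring of $X$ is a power series ring over that
of $S$ \cite[Proposition~2.5(i)]{Sch68}.

\section{Deformations of Weil group representations}
\label{sec:deformations}

\subsection{The tame Weil group}
\label{sec:weil}

Let $W_t$ be the tame Weil group of $F$ and $I_t$ its inertia subgroup. Fix a topological generator $\sigma$ of $I_t$ and
a lift $\phi$ of arithmetic Frobenius. The tame Galois group is the profinite group with generators $\sigma, \phi$ and the
single relation $\phi\sigma\phi^{-1} = \sigma^q$ \cite{Iwa55}.

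Let $\hat G$ be a finite product of general linear groups over $\Oc$. Its Levi subgroups are the $\hat G(\Oc)$-conjugates
of its block diagonal subgroups. For $A \in \Cc_\Oc$, a continuous homomorphism $\rho : W_t \to \hat G(A)$ amounts to a
pair $\Sigma = \rho(\sigma)$, $\Phi = \rho(\phi)$ of elements of $\hat G(A)$ with
\begin{equation}\label{eq:relation}
\Phi\Sigma = \Sigma^q\Phi.
\end{equation}
Since $\Sigma$ and $\Sigma^q$ are conjugate in a finite group, the order of $\Sigma$ is prime to $q$.

Given $\rhobar = (\bar\Sigma, \bar\Phi)$ over $\FF$, let $\XG(A)$ be the set of such pairs that lift $\rhobar$. Thus $\XG$
is the formal spectrum of the universal framed deformation ring of $\rhobar$, and is the completion at $\rhobar$ of the
moduli space of tame parameters.

\subsection{Semisimple parameters}
\label{sec:semisimple}

For a monic polynomial $P$ over any ring, define $P^{[q]}$ by the rule
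\[\prod_j (x - t_j) \longmapsto \prod_j (x - t_j^q).\]
By the theorem on symmetric functions, the coefficients of $P^{[q]}$ are universal integer polynomials in those of $P$, so
no roots need exist. For any square matrix $g$ we have
\begin{equation}\label{eq:power}
\ch(g^q) = \ch(g)^{[q]}.
\end{equation}
Indeed, this is an identity of integer polynomials in the entries of $g$, and it holds for complex matrices because they
can be made triangular.

Let $\hat M = \prod_{i=1}^r GL_{n_i}$, with diagonal torus $\hat T$ and Weyl group $W_{\hat M}$. The scheme
$\hat T/W_{\hat M}$ parametrises tuples $(P_i)_i$ of monic polynomials of degrees $n_i$ with invertible constant terms.
The $q$-power map of $\hat T$ acts on it by $(P_i)_i \mapsto (P_i^{[q]})_i$, and $(\hat T/W_{\hat M})^q$ denotes the
fixed-point scheme. By \eqref{eq:relation} and \eqref{eq:power}, an $\hat M$-valued $\rho$ with blocks
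$(\Sigma_i, \Phi_i)$ gives a point
\[\ch_I(\rho) = (\ch(\Sigma_i))_i\]
of $(\hat T/W_{\hat M})^q$. For $\rhobar$ valued in $\hat M(\FF)$, let $\SM$ be the completion of this scheme at
$\bar s = \ch_I(\rhobar)$. Explicitly,
\[\SM(A) = \bigl\{(P_i)_i : P_i \in A[x] \text{ monic},\ \bar P_i = \ch(\bar\Sigma_i),\ P_i^{[q]} = P_i\bigr\},\]
and we have a morphism $\ch_I : \XM \to \SM$. (In \cite{Sho22} these objects are defined without choosing $\sigma$, and are
identified with the ones above once it is chosen.)

\subsection{Distinguished parameters}
\label{sec:distinguished}

The following definitions and theorem are from \cite[Sections~2.5 and~2.6]{Sho22}.

\begin{definition}
A homomorphism $I_t \to \hat M(\FF)$ that extends to $W_t$ is \emph{discrete} if none of its extensions takes values in a
proper Levi subgroup of $\hat M$.
\end{definition}

\begin{definition}
Let $f \geq 1$. A representation $\rhobar : W_t \to \hat G(\FF)$ is \emph{$f$-distinguished}, with \emph{allowable} Levi
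subgroup $\hat M$, if:
\begin{enumerate}
\item $\rhobar$ takes values in $\hat M(\FF)$, and $\rhobar|_{I_t} : I_t \to \hat M(\FF)$ is discrete;
\item the centralizer in $\hat G_\FF$ of the semisimple part of $\bar\Phi^f$ lies in $\hat M_\FF$.
\end{enumerate}
We call $f$ \emph{large enough} for $\hat G$ if $v_l(q^f - 1) > v_l(n!)$, where $n$ is the rank of $\hat G$.
\end{definition}

\begin{theorem}[Shotton]\label{thm:main}
Suppose that $f$ is large enough for $\hat G$ and that $\rhobar$ is $f$-distinguished with allowable Levi subgroup
$\hat M$. Then there is a commutative diagram
\[\begin{tikzcd}
\XM \arrow[r, hook] \arrow[rd, "\ch_I"'] & \XG \arrow[d, "\pi"] \\
& \SM
\end{tikzcd}\]
with $\pi$ formally smooth.
\end{theorem}

The hypotheses pass to each general linear factor of $\hat G$, and the three spaces are products over those factors. So
from now on $\hat G = GL_n$ and, after conjugating, $\hat M = \prod_{i=1}^r GL_{n_i}$ is block diagonal. Let
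$\FF^n = \bigoplus_i \bar V_i$ be the corresponding decomposition and let $\bar e_i$ be the projector onto $\bar V_i$.

\begin{lemma}\label{lem:hypotheses}
The hypotheses of Theorem~\ref{thm:main} imply conditions \textup{(a)--(c)} of Theorem~A.
\end{lemma}

\begin{proof}
Condition (a) is immediate. For (b), let $t$ be the semisimple part of $\bar\Phi^f$. If $\ch(\bar\Phi_i^f)$ and
$\ch(\bar\Phi_j^f)$ had a common factor with $i \neq j$, there would be a nonzero $\FF[t]$-linear map
$N : \bar V_i \to \bar V_j$. Extending $N$ by zero, we would get an element $1 + N$ centralizing $t$ and not lying in
$\hat M$.

For (c), put $C = \FF[\bar\Sigma_i]$. As the order of $\bar\Sigma_i$ is prime to $q$, we also have
$C = \FF[\bar\Sigma_i^q]$. Rational canonical form gives
\[\bar V_i = U_1 \oplus \dots \oplus U_d, \qquad U_j \cong C/\af_j \neq 0, \qquad \af_1 \subset \dots \subset \af_d.\]
This description refers only to $C$, so it is an invariant factor decomposition for $\bar\Sigma_i^q$ as well as for
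$\bar\Sigma_i$. These two matrices are conjugate and so have the same invariant factors. Hence their restrictions to each
$U_j$ are conjugate, and the action of $I_t$ on $\bar V_i$ extends to a homomorphism $W_t \to \prod_j GL(U_j)$.
Discreteness forces $d = 1$.
\end{proof}

It remains to prove Theorem~A. In the next two sections we assume only (a)--(c).

\subsection{Averaging}
\label{sec:averaging}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $A \in \Cc_\Oc$ and $\rho = (\Sigma, \Phi) \in \XG(A)$. Each $\bar e_i$ has a unique lift to an idempotent
$e_i \in M_n(A)$ commuting with $\Sigma$ and $\Phi$, and $A^n = \bigoplus_i e_iA^n$.
\end{lemma}

\begin{proof}
Write the order of $\Sigma$ as $mL$, where $L$ is a power of $l$ and $l \nmid m$. By (a) we have
$q^{fL} \equiv 1 \pmod L$, so
\[\Phi^{fL}\Sigma^m\Phi^{-fL} = \Sigma^{mq^{fL}} = \Sigma^m.\]
The $L$th power map is injective on any field of characteristic $l$. So by (b), no two blocks of $\bar\Phi^{fL}$ have a
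common eigenvalue. By the Chinese remainder and Cayley--Hamilton theorems, $\bar e_i$ is therefore a polynomial in
$\bar\Phi^{fL}$. Lift it to an element $y_i \in A[\Phi^{fL}]$. Then $y_i$ commutes with $\Phi$ and $\Sigma^m$, and we may
form
\[z_i = \frac1m \sum_{k \in \ZZ/m\ZZ} \Sigma^k y_i \Sigma^{-k}.\]
Conjugation by $\Sigma$ and by $\Phi$ permutes the terms, through the bijections $k \mapsto k+1$ and $k \mapsto qk$ of
$\ZZ/m\ZZ$. Thus $z_i$ lies in the centre of the $A$-algebra $\Lambda \subset M_n(A)$ generated by $\Sigma$ and $\Phi$.
Also $\bar z_i = \bar e_i$, because $\bar e_i$ commutes with $\bar\Sigma$. As $\Lambda$ is finite, some positive power
$e_i$ of $z_i$ is idempotent. This is the required lift.

An idempotent of $M_n(A)$ that reduces to zero is nilpotent, and hence is zero. Applying this to $e_ie_j$ for $i \neq j$,
and then to $1 - \sum_i e_i$, gives the direct sum decomposition. If $e$ is another idempotent lift of $\bar e_i$ commuting
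with $\Sigma$ and $\Phi$, then it commutes with $e_i \in \Lambda$. The same observation gives
$e(1 - e_i) = 0 = e_i(1 - e)$, so $e = e_i$.
\end{proof}

Put $V_i = e_iA^n$. It is stable under $\Sigma$ and $\Phi$, it is free because $A$ is local, and it reduces to
$\bar V_i$. Define
\[\pi(\rho) = \bigl(\ch(\Sigma|_{V_i})\bigr)_i,\]
which lies in $\SM(A)$ by \eqref{eq:relation} and \eqref{eq:power}. By uniqueness, the $e_i$ are compatible with all
morphisms in $\Cc_\Oc$, so we obtain a morphism $\pi : \XG \to \SM$. By uniqueness again, the $e_i$ are the standard block
projectors when $\rho$ takes values in $\hat M(A)$. Hence $\pi$ extends $\ch_I$.

\subsection{Cyclic vectors}
\label{sec:cyclic}

Let $A \in \Cc_\Oc$, let $P \in A[x]$ be monic with $P^{[q]} = P$, and let $u \in A[x]$ be arbitrary. We write $V(P,u)$ for
the free $A$-module $A[x]/(P)$ equipped with the operators
\[\Sigma : h(x) \mapsto xh(x), \qquad \Phi : h(x) \mapsto u(x)h(x^q).\]

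\begin{lemma}\label{lem:cyclic}\leavevmode
\begin{enumerate}
\item These operators are well defined and satisfy \eqref{eq:relation}.
\item Let $\rho \in \XG(A)$ and $\pi(\rho) = (P_i)_i$. For each $i$ there are a polynomial $u_i \in A[x]$ and an
isomorphism $V(P_i, u_i) \cong V_i$ respecting $\Sigma$ and $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\ch(\Sigma) = P$, so $\ch(\Sigma^q) = P^{[q]} = P$ by \eqref{eq:power}. The Cayley--Hamilton theorem gives
$P(\Sigma^q) = 0$. This says that $P(x)$ divides $P(x^q)$, so $\Phi$ is well defined. Both sides of \eqref{eq:relation}
send $h(x)$ to $x^qu(x)h(x^q)$.

(2) Using (c), choose $v \in V_i$ lifting a cyclic vector for $\bar\Sigma_i$. The map
\[A[x]/(P_i) \to V_i, \qquad h \mapsto h(\Sigma)v\]
is well defined by Cayley--Hamilton and surjective by Nakayama's lemma. Both sides are free of rank $n_i$, so it is
bijective. Choose $u_i$ with $\Phi v = u_i(\Sigma)v$. Then \eqref{eq:relation} gives
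$\Phi h(\Sigma)v = h(\Sigma^q)\Phi v = u_i(\Sigma)h(\Sigma^q)v$ for all $h$.
\end{proof}

\begin{proof}[Proof of Theorems~A and~\ref{thm:main}]
We must show that $\pi$ is formally smooth. Let $A' \to A$ be a surjection in $\Cc_\Oc$, let
$\rho = (\Sigma, \Phi) \in \XG(A)$, and let $(P'_i)_i \in \SM(A')$ lift $\pi(\rho) = (P_i)_i$. By Lemmas~\ref{lem:split}
and~\ref{lem:cyclic}(2), we may identify $A^n$ with $\bigoplus_i V(P_i, u_i)$, compatibly with $\Sigma$ and $\Phi$, so that
$e_i$ is the $i$th projection. Choose any lifts $u'_i \in A'[x]$ of the $u_i$, and set
\[V' = \bigoplus_i V(P'_i, u'_i).\]
This is a free $A'$-module of rank $n$ with $V' \otimes_{A'} A = A^n$. Lift the standard basis of $A^n$ to $V'$; by
Nakayama's lemma the result is a basis.

In this basis, the two operators on $V'$ have matrices $\Sigma'$ and $\Phi'$ lifting $\Sigma$ and $\Phi$. They are
therefore invertible, and they satisfy \eqref{eq:relation} by Lemma~\ref{lem:cyclic}(1). So
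$\rho' = (\Sigma', \Phi') \in \XG(A')$ lifts $\rho$. The projections of $V'$ onto its summands commute with $\rho'$ and
lift the $\bar e_i$, so they are the idempotents that Lemma~\ref{lem:split} attaches to $\rho'$. Hence
$\pi(\rho') = (P'_i)_i$.
\end{proof}

\begin{remark}
In Lemma~\ref{lem:split} one cannot simply take a power of $\Phi$ that commutes with $\Sigma$, since it may fail to
separate the blocks. For example, let $q = 2$, $l = 5$ and $f = 20$. Let $\FF$ contain roots of unity $\zeta_3, \zeta_7$ of
orders $3$ and $7$, and a unit $a$ with $a^{60} \neq 1$. Take $\bar V_1$ and $\bar V_2$ to be the unramified characters
sending $\phi$ to $a$ and $a\zeta_3$. Take $\bar\Sigma_3 = \diag(\zeta_7, \zeta_7^2, \zeta_7^4)$, with $\bar\Phi_3$ the
cyclic permutation matrix satisfying \eqref{eq:relation}. The hypotheses of Theorem~\ref{thm:main} hold. But $\bar\Phi^k$
commutes with $\bar\Sigma$ only when $3 \mid k$, and it then acts on $\bar V_1$ and $\bar V_2$ by the same scalar.
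\end{remark}

\end{document}
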